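\documentclass[runningheads,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dir}{dir}
\DeclareMathOperator{\turn}{turn}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\title{From Curves to Tilings:\\ Minimum-Area Homotopy in Subcubic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Minimum-Area Homotopy in Subcubic Time}
\institute{}
\maketitle

\begin{abstract}
Consider a generic closed plane curve with $n$ self-crossings. Chang, Fasy, McCoy, Millman, and Wenk showed that a self-overlapping decomposition of minimum area, and with it a minimum-area null-homotopy, can be computed in polynomial time. Their algorithm runs a cubic dynamic program on a word whose length can be $\Theta(n^2)$. We solve the same problem in the time of a min-plus product of $n\times n$ matrices, which is $O(n^3)$ by elementary means and $O(n^{2.993})$ with recent algorithms. The same method recognizes self-overlapping $N$-gons in $O(N^{2.372})$ time, improving the 1992 cubic bound of Shor and Van Wyk. For an $N$-gon in general position, which may have $\Theta(N^2)$ crossings, we find a minimum-area null-homotopy in $O(N^{2.999})$ time. Finally, we show that beating the min-plus exponent for polygons would give a faster algorithm for maximum-weight cliques.
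\end{abstract}

\section{Introduction}

Every closed curve in the plane can be contracted to a point. The least area that a contraction must sweep, counted with multiplicity, is the \emph{minimum homotopy area} of the curve. Chambers and Wang~\cite{cw} proposed this quantity as a distance between two paths with the same endpoints, and computed it when both paths are simple.

General curves are understood through \emph{self-overlapping} curves, the boundaries of immersed disks. Blank~\cite{blank} characterized these by a combinatorial word. Shor and Van Wyk~\cite{svw} recognized self-overlapping $N$-gons in $O(N^3)$ time by searching for a triangulation, and Evans and Wenk~\cite{ew} asked whether $o(N^3)$ time is possible. Fasy, Karako\c{c}, and Wenk~\cite{fkw} proved that an optimal contraction can always be obtained by splitting the curve at some of its crossings into self-overlapping subcurves and contracting them one at a time.

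Nie~\cite{nie} computed the minimum homotopy area in polynomial time, as the weighted cancellation norm of a word over the faces of the curve. Chang, Fasy, McCoy, Millman, and Wenk~\cite{cfmmw} identified Nie's word with Blank's, and obtained the first polynomial-time algorithm for a minimum-area self-overlapping decomposition. In related work, Ivanov~\cite{ivanov} gave exact algorithms for lattice paths and approximations for lattice polygons, with running times that depend on the length of the curve. Buchbinder et al.~\cite{bkkv} studied the existence of minimizers for Lipschitz curves.

To our knowledge, the word-based algorithm is still the fastest exact method for general curves, and the word makes it slow. Each face occurs in the word as often as its depth, so a curve with $n$ crossings can have a word of length $\Theta(n^2)$. The cubic dynamic program then takes $O(n^6)$ time. This drops to $O(n^5)$ if one uses that each letter occurs only $O(n)$ times, but the table alone has $\Theta(n^4)$ entries. An $N$-gon has $O(N^2)$ faces of depth $O(N)$, and the two bounds become $O(N^9)$ and $O(N^7)$.

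\subsection{Our Contributions}

We avoid the word altogether. Let $\mu$ and $\omega$ be exponents for the min-plus and Boolean matrix products; one may take $\mu=2.993$ and $\omega=2.372$ (Section~\ref{sec:minplus}).

We first describe immersed disks by \emph{tilings}, whose validity can be checked from a constant amount of information about pairs of vertices and edges (Section~\ref{sec:tilings}). This leads to our main result: a minimum-area self-overlapping decomposition can be computed in $O(n^\mu)$ time (Theorem~\ref{thm:main}). It also gives an $O(N^\omega)$-time test for self-overlapping $N$-gons, which answers the question of Evans and Wenk (Corollary~\ref{cor:detect}).

Next, we remove the dependence on the number of crossings. For an $N$-gon in general position we compute the minimum homotopy area, and a homotopy attaining it, in $O(N^{4\mu/(1+\mu)})$ time (Theorem~\ref{thm:polygon}). This second algorithm returns a dissection into convex polygons rather than a self-overlapping decomposition. With the schoolbook min-plus product, the two algorithms take $O(n^3)$ and $O(N^3)$ time.

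Last, we reduce maximum-weight clique to the problem for polygons (Theorem~\ref{thm:hard}). An exponent below $\mu$ for polygons would therefore beat the min-plus algorithm for weighted cliques. A gap smaller than $0.006$ remains between $\mu=2.993$ and $4\mu/(1+\mu)$. We do not claim that the exponent in terms of $n$ is optimal, since the polygons in the reduction can have quadratically many crossings.

\section{Background}

This section fixes terminology and collects the tools we use. All running times are for the real RAM.

\subsection{Curves and Polygons}

A piecewise smooth closed curve $\gamma$ is \emph{generic} if its self-intersections are finitely many transverse double points, called \emph{crossings}. Its image is a four-regular plane graph. We write $\wind(f,\gamma)$ for the winding number of $\gamma$ around a face $f$, and $\rot(\gamma)$ for its total turning divided by $2\pi$.

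A \emph{polygon} is a closed polygonal curve whose edges have positive length; it may intersect itself. For a directed non-vertical segment or line $a$, let $\dir(a)=+1$ if $a$ points toward increasing $x$, and $\dir(a)=-1$ otherwise. \emph{Side $+1$} of $a$ is its left and \emph{side $-1$} is its right. For consecutive edges $a,b$, put $\turn(a,b)=0$ if $\dir(a)=\dir(b)$. Otherwise put $\turn(a,b)=\sigma/2$, where $\sigma$ is the side to which the polygon turns. Suppose a polygon $Q$ has no vertical edge and no \emph{spur}, that is, no turn by $\pi$. Counting how often its direction passes through the vertical gives
\begin{equation}\label{eq:rot}
\rot(Q)=\sum_{a,b\text{ consecutive}}\turn(a,b).
\end{equation}
We call such a polygon \emph{tidy} if, in addition, any two vertices with the same $x$-coordinate are located at the same point.

\subsection{Homotopy Area}

The area of a piecewise smooth homotopy is the integral over the plane of the number of times each point is swept. The infimum over all null-homotopies of $\gamma$ is denoted $\Area_H(\gamma)$. It does not depend on the basepoint, and inserting a path followed by its reverse does not change it. It is subadditive under concatenation of loops, because the loops can be contracted in turn. The \emph{winding area} is $\Area_W(\gamma)=\sum_f|\wind(f,\gamma)|\Area(f)$.

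\subsection{Self-Overlapping Curves}

Let $\sigma\in\{+1,-1\}$. A closed curve is \emph{$\sigma$-self-overlapping} if it is the restriction, to the counterclockwise boundary, of a locally injective continuous map $\phi$ from a closed disk to the plane that preserves ($\sigma=+1$) or reverses ($\sigma=-1$) orientation. It is \emph{self-overlapping} if this holds for some $\sigma$. This is the usual notion once corners are rounded off, and it is invariant under homeomorphisms of the plane.

If the curve is a polygon $Q$, pulling back the Euclidean metric by $\phi$ gives a flat disk $\Delta$ whose boundary angles lie in $(0,2\pi)$. We use three standard facts.
\begin{itemize}
\item[(D1)] By Gauss--Bonnet, $\rot(Q)=\sigma$. A point off $Q$ has as many preimages as the absolute value of its winding number, so $\Delta$ has area $\Area_W(Q)$.
\item[(D2)] If every angle of $\Delta$ is at most $\pi$, then $Q$ turns only to one side and by $2\pi$ in total. Hence $Q$ is convex and $\phi$ is injective.
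\item[(D3)] A straight ray entering $\Delta$ from a boundary point reaches the boundary again, because $\phi(\Delta)$ is bounded. It is a simple arc, because its image is. It cuts $\Delta$ into two disks with $\sigma$-self-overlapping boundaries.
\end{itemize}

\emph{Smoothing} a crossing reconnects its two strands in the way that respects orientation, which splits the curve into two closed subcurves. Two crossings are \emph{linked} if their visits alternate along the curve. A \emph{vertex pairing} is a set of pairwise unlinked crossings. These can be smoothed one after another, each being a self-crossing of one of the current subcurves. The pairing is a \emph{self-overlapping decomposition} if all resulting subcurves are self-overlapping, and its \emph{area} is the sum of their winding areas. Contracting each subcurve across its disk gives a null-homotopy of this area.

\begin{theorem}[Decomposition Theorem {\cite[Theorem 20]{fkw}}]\label{thm:fkw}
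Every generic closed curve $\gamma$ has a self-overlapping decomposition of area $\Area_H(\gamma)$.
\end{theorem}

\subsection{Min-Plus Products and Interval Programs}\label{sec:minplus}

The \emph{min-plus product} of matrices $A,B$ over $\R\cup\{\infty\}$ has entries $\min_s(A(p,s)+B(s,q))$. Throughout, $\mu\in(2,3]$ is any constant such that this product can be computed for $m\times m$ matrices in $O(m^\mu)$ time. Infinite entries can be simulated by large finite ones. Alman and Vassilevska Williams~\cite{avw} gave the first truly subcubic algorithm, with expected time $O(m^{2.998})$ for real entries. Barouch Essayag and Zabokritskiy~\cite{bz} gave a deterministic algorithm for real entries that allows $\mu=2.993$. Likewise, $\omega>2$ is any constant such that Boolean products take $O(m^\omega)$ time, for instance $\omega=2.372$~\cite{advxxz}.

The next lemma is Valiant's parsing technique~\cite{valiant}, in the recursive form of Okhotin~\cite{okhotin}; for its use with min-plus products see~\cite{akutsu,bgsv}. We include a proof because we need the indices to come in groups of unequal size.

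\begin{lemma}[Interval Programs]\label{lem:valiant}
Let $m$ ordered indices be divided into nonempty consecutive groups $G_1,G_2,\dots$. Consider a constant number of tables with entries indexed by $G_i\times G_j$ for $i<j$. Suppose a procedure $\textsc{Fill}(i,j)$ computes the entries on $G_i\times G_j$, provided that
\begin{enumerate}
\item it has been called on every other pair $(i',j')$ with $i\le i'<j'\le j$, and
\item for all $(p,q)\in G_i\times G_j$ and all tables $T,T'$, it is given
\[
\min\{T(p,s)+T'(s,q): s\in G_{i+1}\cup\dots\cup G_{j-1}\}.
\]
\end{enumerate}
Then the tables can be computed with one call for each pair and $O(m^\mu)$ additional time. If all entries lie in $\{0,\infty\}$, the additional time is $O(m^\omega)$.
\end{lemma}

\begin{proof}
We build a hierarchy of intervals, starting at level $0$ with the whole index set. An interval with several groups has up to three children: the group containing its median, and the two intervals on either side of that group. An interval that is a single group is its own only child. Level $h$ has $O(2^h)$ intervals, and those with several groups have size at most $m_h=m/2^h$.

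We maintain the minima in item~2 as running values, initially $\infty$. For intervals $I\le J$ of the same level, $\textsc{Visit}(I,J)$ fills all entries in $I\times J$. If $I<J$, it assumes that all other entries within the span of $I\cup J$ are filled, and that the running values on $I\times J$ account for all $s$ strictly between $I$ and $J$.

If $I$ and $J$ are single groups, call \textsc{Fill} when they differ. Otherwise go through the children $I'$ of $I$ from right to left, and for each of them through the children $J'\ge I'$ of $J$ from left to right. For each child $K$ of $I$ or $J$ strictly between $I'$ and $J'$, update the running values with the min-plus products of the blocks $I'\times K$ and $K\times J'$. Then call $\textsc{Visit}(I',J')$. In this order both blocks are already filled, and the assumptions of the recursive call hold. We start with $I=J$ at level $0$.

Each such $K$ is a proper subinterval of its parent, so $|K|\le m_h$. A visit at level $h$ therefore spends $O(\lceil |I|/m_h\rceil\lceil |J|/m_h\rceil m_h^\mu)$ time on products. Since $\sum_I\lceil |I|/m_h\rceil=O(2^h)$, the total is $\sum_hO(4^hm_h^\mu)=O(m^\mu)$. For entries in $\{0,\infty\}$ the products are Boolean.\qed
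\end{proof}

\section{From Curves to Tilings}\label{sec:tilings}

Shor and Van Wyk~\cite{svw} assemble an immersed disk from consistently oriented triangles. The orientation of a triangle depends on all three corners at once, so their recurrence does not fit Lemma~\ref{lem:valiant}. We keep their plan but use cells spanned by two vertices and one \emph{edge}. These cells come from the trapezoids and diagonals that Fournier and Montuno~\cite{fm} used to triangulate simple polygons. In this section we define tilings and show that they characterize self-overlapping polygons.

\subsection{The Tiling Construction}

Let $Q$ be a tidy polygon with $m$ edges. Its vertices and edges, which alternate along $Q$, are its \emph{items}. We regard the items as the corners of an abstract convex $2m$-gon.

A triple of items is \emph{admissible} if it consists of an edge $a$ and two vertices and, when the vertices are named so that the cyclic order is $u,a,v$, the number $x(v)-x(u)$ has sign $\dir(a)$. A pair of items is \emph{$\sigma$-valid} if it consists of two vertices, or of an edge $a$ and a vertex strictly on side $\sigma$ of the line through $a$.

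A \emph{$\sigma$-tiling} of $Q$ is a triangulation of the abstract $2m$-gon in which every triangle is admissible and every diagonal is $\sigma$-valid. The \emph{cell} of a triangle $(u,a,v)$ is the polygon $u'v'vu$, where $u'$ and $v'$ are the vertical projections of $u$ and $v$ to the line through $a$. The side $u'v'$ is the \emph{base} of the cell.

\subsection{Tiling Equivalence}

Reflection in the $x$-axis exchanges the two values of $\sigma$, so in both proofs below we take $\sigma=+1$.

\begin{lemma}[Tiling to Disk]\label{lem:sound}
Suppose a tidy polygon $Q$ has a $\sigma$-tiling. Then $\sigma\wind(f,Q)\ge0$ for every face $f$, and $\sigma\rot(Q)\ge1$. If $\sigma\rot(Q)=1$, the cells glue to an immersed disk that makes $Q$ $\sigma$-self-overlapping.
\end{lemma}

\begin{proof}
Call a triangle $(u,a,v)$ \emph{flat} if $u$ and $v$ are the two items next to $a$. Flat triangles are leaves of the dual tree of the triangulation, and we discard them. In any other triangle, the base points in the direction of $a$. Each of $u,v$ is an endpoint of $a$ or lies strictly to its left, and at least one lies strictly to its left. So the cell is a counterclockwise triangle or trapezoid of positive area.

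A diagonal between two remaining triangles corresponds to a side of positive length in both cells, and the cells traverse it in opposite directions. Glue the cells along these sides. The gluing follows a tree, so the result is a disk $\Delta$ with all cell corners on its boundary. Glued cells lie on opposite sides of their common side. Hence the natural map $\phi\colon\Delta\to\R^2$ is an orientation-preserving local homeomorphism on the interior.

We check that $\phi$ maps $\partial\Delta$ to $Q$. An edge of $Q$ that lies in a flat triangle is an unglued side of the neighboring cell. The triangles at any other edge $a$ form a fan $(u_0,a,u_1),\dots,(u_{r-1},a,u_r)$, where $u_0$ and $u_r$ are the first and last points of $a$. Their bases all advance in the direction of $a$, so they concatenate to $a$. At each $u_i'$ with $0<i<r$, exactly two cells meet, with total angle $\pi$. There are no other unglued sides, and these occur around $\Delta$ in the order of the items. Thus $\partial\Delta$ maps to $Q$. In particular, the winding number of $Q$ at a generic point is the number of cells containing it.

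It remains to examine a vertex $v$ of $Q$. Let $\tau_v\in(-\pi,\pi)$ be the turning angle of $Q$ at $v$, and let $\theta_v>0$ be the angle of $\Delta$ there. Then $\theta_v=\pi-\tau_v+2\pi b_v$ for an integer $b_v\ge0$. Gauss--Bonnet gives $\sum_v(\pi-\theta_v)=2\pi$, that is,
\[
\rot(Q)=1+\sum_v b_v .
\]
So $\rot(Q)\ge1$. If equality holds, every $\theta_v$ is less than $2\pi$, and $\phi$ is locally injective everywhere.\qed
\end{proof}

\begin{lemma}[Disk to Tiling]\label{lem:complete}
Every tidy $\sigma$-self-overlapping polygon $Q$ has a $\sigma$-tiling.
\end{lemma}

\begin{proof}
Let $\Delta$ be the flat disk. From each vertex, shoot a ray in each vertical direction that points into the interior of $\Delta$, and stop at the boundary. Call these segments \emph{walls}. Since $Q$ is tidy, the far end of a wall, its \emph{foot}, lies in the interior of an edge. Two distinct walls meet only if they start at the same vertex, and then only there. So the walls cut $\Delta$ into disks.

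Let $R$ be one of these disks. No angle of $R$ at a vertex or a foot has a vertical direction in its interior. All angles are therefore at most $\pi$, and by (D2) we may regard $R$ as a convex polygon in the plane. For the same reason, every vertex or foot on $\partial R$ has the smallest or the largest $x$-coordinate in $R$. Hence the bottom of $R$ lies in a single edge $b$, and the top lies in a single edge $a$. The interior is to the left of every edge, so $\dir(b)=+1$ and $\dir(a)=-1$.

The left side of $R$ is a single vertex or a union of walls, so it contains a vertex $u$. This vertex is unique, because $R$ is embedded and $Q$ is tidy. Likewise the right side contains a unique vertex $v$. The segment $uv$ splits $R$ into a lower cell $(u,b,v)$ and an upper cell $(v,a,u)$, one of which is degenerate if $uv$ is an edge of $Q$. The cyclic order along $\partial R$ agrees with that along $\partial\Delta$, and $x(u)<x(v)$. So both triples are admissible. In each cell, each of the two vertices is either an endpoint of the edge or is joined to the edge by a wall. In the second case it lies strictly to the left of the edge.

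Finally, bend each segment $uv$ that is an edge of $Q$ slightly into $\Delta$. In the interior of each edge, choose a closed subsegment containing all its feet, and shrink it to a point. We obtain a disk with one marked boundary point for each item, in which every cell has become a topological triangle on its three items. This is the required triangulation.\qed
\end{proof}

Together with (D1), the two lemmas give a criterion of the same shape as Blank's~\cite{blank}, with tilings in place of groupings of his word.

\begin{theorem}[Tiling Criterion]\label{thm:criterion}
A tidy polygon $Q$ is $\sigma$-self-overlapping if and only if $\rot(Q)=\sigma$ and $Q$ has a $\sigma$-tiling.
\end{theorem}

\section{Tilings and Self-Overlapping Decompositions}\label{sec:sod}

We now search for a vertex pairing and for tilings of its subcurves at the same time. The input is a generic curve $\gamma$ with $n\ge1$ crossings, given as a plane graph together with the area of each bounded face. We first express the objective as a sum over corners, and then give the dynamic program.

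\subsection{Charging Area to Corners}

Subdivide every edge of $\gamma$ twice. The resulting plane graph is simple, so a straight-line drawing with the same embedding and outer face can be found in $O(n\log n)$ time~\cite{fpp}. A small shear makes the $x$-coordinates of its nodes distinct. The curve becomes a polygon $Q$ with $m=6n$ edges, in which each crossing appears as two vertices at the same point. Both $Q$ and all subcurves obtained from it by smoothing are tidy.

An orientation-preserving homeomorphism of the plane takes $\gamma$ to $Q$, so the two have the same self-overlapping decompositions and winding numbers. In this section, $\Area(f)$ always means the area of the face in the original curve, and winding areas are measured accordingly.

Following Park and Phillips~\cite{pp}, we move the areas onto the edges. Choose numbers $g(a)$ such that, for each bounded face $f$, the sum of $g$ over the edges with $f$ on their left, minus the sum over the edges with $f$ on their right, equals $\Area(f)$. To find them in linear time, set $g=0$ on a spanning tree and solve for the other edges from the leaves of the dual cotree toward the outer face. As a chain, a closed subcurve $Q'$ equals $\sum_f\wind(f,Q')\,\partial f$. Therefore
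\begin{equation}\label{eq:green}
\sum_{a\in Q'}g(a)=\sum_f\wind(f,Q')\Area(f).
\end{equation}

Put $M=1+(n+1)\sum_f\Area(f)$, summing over bounded faces, and define
\[
c^\sigma(a,b)=\sigma\bigl(g(a)+M\turn(a,b)\bigr).
\]
A \emph{tiled decomposition} is a vertex pairing together with a sign $\sigma$ and a $\sigma$-tiling for each subcurve. The \emph{cost} of a subcurve is $\sum c^\sigma(a,b)-M$, where the sum runs over its pairs of consecutive edges. The cost of a tiled decomposition is the total cost of its subcurves.

\begin{lemma}[Cost Equals Area]\label{lem:cost}
A tiled decomposition of minimum cost is a self-overlapping decomposition of minimum area, and its cost equals its area.
\end{lemma}

\begin{proof}
By \eqref{eq:rot}, \eqref{eq:green}, and Lemma~\ref{lem:sound}, a subcurve $Q'$ with a $\sigma$-tiling has cost
\[
\Area_W(Q')+M\bigl(\sigma\rot(Q')-1\bigr),
\]
and $\sigma\rot(Q')-1$ is a nonnegative integer. By Theorem~\ref{thm:criterion}, every self-overlapping decomposition can be tiled at a cost equal to its area. Conversely, in a tiled decomposition of cost less than $M$, every subcurve has $\sigma\rot(Q')=1$. Such a decomposition is self-overlapping, and its area equals its cost.

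It remains to see that some cost is less than $M$. Smooth self-crossings of subcurves until none is left. This yields at most $n+1$ simple curves, whose total area is less than $M$.\qed
\end{proof}

\subsection{The Dynamic Program}

Number the items of $Q$ as $0,1,\dots,2m-1$, starting at a vertex that is not a crossing. Vertices are even and edges are odd. We use $2m$ as a second name for item $0$. Even numbers $i<j$ are \emph{twins} if they name vertices at the same point. Thus the twins are the crossings together with $(0,2m)$. For twins $i<j$, let $Q[i,j]$ be the closed subcurve from $i$ to $j$.

For $0\le i<j<2m$, define
\[
S^\sigma(i,j)=\min\{D^\sigma(i,k)+D^\sigma(k,j): i<k<j,\ \{i,k,j\}\text{ admissible}\},
\]
where an empty minimum is $\infty$, and
\[
D^\sigma(i,j)=
\begin{cases}
0 & \text{if $i$ is a vertex and $j=i+1$,}\\
c^\sigma(i,j+1) & \text{if $i$ is an edge and $j=i+1$,}\\
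c^\sigma(i,j+1)+L(i+1,j) & \text{if $i+1<j$ are twins,}\\
S^\sigma(i,j) & \text{if $\{i,j\}$ is $\sigma$-valid,}\\
\infty & \text{otherwise.}
\end{cases}
\]
The cases are disjoint, since in the first three the vertex lies on the line through the edge. For twins $i<j$, define
\[
L(i,j)=\min_\sigma\bigl(S^\sigma(i,j-1)+c^\sigma(j-1,i+1)\bigr)-M.
\]

\begin{lemma}[Correctness]\label{lem:dp}
For twins $i<j$, the value $L(i,j)$ is the minimum cost of a tiled decomposition of $Q[i,j]$.
\end{lemma}

\begin{proof}
We induct on $j-i$. A vertex pairing of $Q[i,j]$ is a set of twins strictly between $i$ and $j$ whose intervals are pairwise nested or disjoint. Its \emph{root} subcurve, the one containing edge $i+1$, runs from $i$ to $j$ and skips the maximal intervals. Where it skips $[i',j']$, we name its vertex $j'$. Its items then form a sequence $i=o_0<o_1<\dots<o_r=j-1$ in which each consecutive pair falls under one of the first three cases of $D^\sigma$. Conversely, every such sequence describes a possible root subcurve. A tiled decomposition consists of such a sequence, a sign and a tiling for it, and an arbitrary tiled decomposition of each skipped loop.

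Now expand $S^\sigma(i,j-1)$ by choosing a value of $k$, and keep expanding every entry that falls under the fourth case. An expansion that avoids the fifth case ends in a sequence as above. The chosen triples triangulate the abstract polygon on $o_0,\dots,o_r$, with admissible triangles and $\sigma$-valid diagonals. So they form a $\sigma$-tiling of the root subcurve. Every $\sigma$-tiling arises in this way, by starting from the triangle on the side $o_0o_r$.

The expansion charges $c^\sigma(a,b)$ once for each pair of consecutive edges of the root subcurve except the closing pair $(j-1,i+1)$. It also charges $L(i',j')$ for each skipped loop. The definition of $L(i,j)$ supplies the closing pair and the term $-M$. The induction hypothesis for the skipped loops completes the proof.\qed
\end{proof}

\subsection{Min-Area Decomposition in Min-Plus Time}

\begin{theorem}[Subcubic Optimal Decomposition]\label{thm:main}
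Let $\gamma$ be a generic closed curve with $n$ crossings, given as a plane graph with face areas. In $O(n^\mu)$ time one can compute $\Area_H(\gamma)$, a self-overlapping decomposition of that area, and an immersed disk for each subcurve. In particular, $O(n^{2.993})$ time suffices.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:cost} and~\ref{lem:dp} and Theorem~\ref{thm:fkw}, we have $L(0,2m)=\Area_H(\gamma)$. We bring the recurrence into the form of Lemma~\ref{lem:valiant}, with one item per group.

Give each pair $i<j$ a label $\lambda(i,j)$. For two vertices it is the sign of $x(j)-x(i)$, for a vertex and an edge it is the direction of the edge, and for two edges it is $0$. A triple $i<k<j$ with exactly one edge is admissible if and only if
\[
\lambda(i,j)=
\begin{cases}
-\lambda(k,j)&\text{when $i$ is the edge,}\\
\lambda(i,k)&\text{when $k$ is the edge,}\\
-\lambda(i,k)&\text{when $j$ is the edge.}
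\end{cases}
\]
Let the \emph{type} of a pair consist of its label and the parities of its two items. For each $\sigma$ and each type, keep a table that agrees with $D^\sigma$ on pairs of that type and is $\infty$ elsewhere. Admissibility depends only on types, so $S^\sigma(i,j)$ is the minimum of a constant number of the values supplied by Lemma~\ref{lem:valiant}. The only other entries needed for $D^\sigma(i,j)$ are $S^{\pm1}(i+1,j-1)$, which are already known. So \textsc{Fill} takes constant time, and all tables take $O(m^\mu)=O(n^\mu)$ time.

An optimal tiled decomposition has $O(n)$ triangles. We recover each by scanning for a minimizing $k$, in $O(n^2)$ time overall. Lemma~\ref{lem:sound} glues the cells into the disks.\qed
\end{proof}

The disks are described by $O(n)$ cells in the drawing $Q$. Contracting the subcurves across them, innermost intervals first, and carrying the result back by the homeomorphism gives a minimum-area null-homotopy of $\gamma$.

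\begin{corollary}[Fast Detection]\label{cor:detect}
Whether a polygon with $N$ edges is self-overlapping can be decided in $O(N^\omega)$ time. For a generic curve given as a plane graph with $n$ crossings, $O(n^\omega)$ time suffices.
\end{corollary}

\begin{proof}
A polygon with a spur is not locally injective, so we reject it. Any other polygon becomes tidy after a small shear. Reject it unless its rotation number is some $\sigma\in\{+1,-1\}$. Run the recurrence for this $\sigma$, with $c^\sigma=0$ and without the third case. As in Lemma~\ref{lem:dp}, a $\sigma$-tiling exists exactly when $S^\sigma(0,2N-1)=0$, and Theorem~\ref{thm:criterion} applies. All entries lie in $\{0,\infty\}$, so the time is $O(N^\omega)$. For a generic curve, apply the test to its drawing $Q$.\qed
\end{proof}

\section{From Polygons to Lines}\label{sec:polygons}

Theorem~\ref{thm:main} can take $N^{2\mu}$ time on an $N$-gon. In this section we work instead with the $N$ lines that support its edges. We express the minimum homotopy area through convex polygons in the arrangement of these lines, and then find the best convex polygons as shortest paths.

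\subsection{Convex Dissections}

Let the edges of $\gamma$ lie, in order, on the lines $\ell_1,\dots,\ell_N$. We assume \emph{general position}: no two lines are parallel and no three share a point. After a rotation, no line is vertical. Put $z_{ij}=\ell_i\cap\ell_j$. For a set $K=\{k_1<\dots<k_r\}$ with $r\ge3$, let $\gamma_K$ be the polygon with vertices $z_{k_rk_1},z_{k_1k_2},\dots,z_{k_{r-1}k_r}$. Each $\gamma_K$ is generic, and $\gamma=\gamma_{\{1,\dots,N\}}$. We call $K$ \emph{convex} if $\gamma_K$ goes once around a convex polygon, in either direction.

Regard $K$ as the set of corners of an abstract convex polygon. A \emph{dissection} of $K$ divides this polygon into parts by noncrossing diagonals. The dissection is \emph{convex} if the corner set $K'$ of every part is convex. Its \emph{area} is then the sum of the areas enclosed by the polygons $\gamma_{K'}$.

\begin{theorem}[Convex Dissection]\label{thm:dissect}
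The minimum area of a convex dissection of $\{1,\dots,N\}$ is $\Area_H(\gamma)$.
\end{theorem}

\begin{proof}
Suppose a diagonal $ij$ splits $K$ into $K'$ and $K''$. The polygons $\gamma_{K'}$ and $\gamma_{K''}$ share the vertex $z_{ij}$, and their concatenation there differs from $\gamma_K$ only by backtracking along $\ell_i$ and $\ell_j$. Given a convex dissection, we can therefore split off its parts one at a time and contract each across its interior. This is a null-homotopy of $\gamma$ whose area is that of the dissection.

For the converse, take the decomposition of Theorem~\ref{thm:fkw}. Smoothing a crossing $z_{ij}$ of $\gamma_K$ produces exactly the two polygons $\gamma_{K'}$ and $\gamma_{K''}$ of the diagonal $ij$. So the self-overlapping subcurves are the polygons of a dissection. It suffices to show that if $\gamma_K$ bounds an immersed disk $\Delta$, then $K$ has a convex dissection with the same area as $\Delta$. We induct on $|K|$.

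If $\Delta$ has no reflex angle, then $K$ is convex by (D2). Otherwise, let the edge on $\ell_i$ end at a reflex vertex. Extend this edge into $\Delta$ until it meets the boundary at a point $q$. The image of $q$ lies on $\ell_i$, beyond the end of the edge. The only vertices of $\gamma_K$ on $\ell_i$ are the two ends of that edge. So $q$ is interior to an edge on some other line $\ell_j$, and its image is $z_{ij}$. As $z_{ij}$ is not a vertex of $\gamma_K$, the pair $ij$ is a diagonal of $K$. By (D3), the extension cuts $\Delta$ into two immersed disks. Their boundaries are $\gamma_{K'}$ and $\gamma_{K''}$, and the induction hypothesis applies to both.\qed
\end{proof}

Let $F(i,j)$ be the minimum area of a convex dissection of $\{i,\dots,j\}$, with $F(i,i+1)=0$. Our goal is $F(1,N)$. Singling out the part that contains the side $ij$ gives, for $j\ge i+2$,
\begin{equation}\label{eq:F}
F(i,j)=\min_{\substack{K=\{i=k_1<\dots<k_r=j\}\\ K\text{ convex}}}\Bigl(\Area_W(\gamma_K)+\sum_{s=1}^{r-1}F(k_s,k_{s+1})\Bigr).
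\end{equation}

\subsection{Convex Polygons as Paths}

Like Eppstein et al.~\cite{eorw}, who optimize over convex polygons in a point set, we build a convex polygon one corner at a time. Fix a point $o_k$ on each line $\ell_k$, and put $\alpha(k,l)=\frac12\det(o_k-o_l,\,z_{kl})$. For $p,q\in\ell_k$ we have $\det(p,q)=\det(o_k,q)-\det(o_k,p)$. By the shoelace formula, the signed area of $\gamma_K$ is therefore the sum of $\alpha(k,l)$ over cyclically consecutive $k,l\in K$.

We define a weighted directed graph. A \emph{node} is a tuple $(\sigma,a,z,c)$, where $\sigma$ is a sign, $a$ is one of the lines with a chosen direction, $z$ is a vertex of the arrangement on $a$, and $c\in\{0,1,2\}$. We say that the node lies \emph{on} that line and \emph{at} $z$. The counter $c$ records reversals of the $x$-direction. There are two kinds of arcs.
\begin{itemize}
\item A \emph{straight arc} has weight $0$ and replaces $z$ by the next vertex along $a$.
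\item Let $k<l$, and let $a$ and $b$ be directions of $\ell_k$ and $\ell_l$ such that the turn from $a$ to $b$ is to side $\sigma$. A \emph{turn arc} of weight $\sigma\alpha(k,l)+F(k,l)$ leads from $(\sigma,a,z_{kl},c)$ to $(\sigma,b,z_{kl},c+2|\turn(a,b)|)$, if the latter node exists.
\end{itemize}
Order the nodes by the index of their line, then by $(\sigma,a,c)$, and then by position along $a$. Every arc goes forward in this order. Let $d(p,q)$ be the distance from node $p$ to node $q$. For two nodes on the same line it is $0$ or $\infty$, and can be found in constant time.

A \emph{closing pair} for $i<j$ consists of nodes $p=(\sigma,a,z_{ij},2|\turn(b,a)|)$ on $\ell_i$ and $q=(\sigma,b,z_{ij},2)$ on $\ell_j$, where the turn from $b$ to $a$ is to side $\sigma$.

\begin{lemma}[Polygons to Paths]\label{lem:paths}
For $j\ge i+2$, the value $F(i,j)$ is the minimum of $d(p,q)+\sigma\alpha(j,i)$ over the closing pairs for $i<j$. No path between the nodes of such a pair uses a turn arc at $z_{ij}$.
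\end{lemma}

\begin{proof}
A path from $p$ to $q$ visits lines with indices $K=\{i=k_1<\dots<k_r=j\}$. If it turned at $z_{ij}$, it would have no other turn and would turn from $a$ to $b$. That turn is to side $-\sigma$, so this is impossible. Hence $r\ge3$, and the path traces $\gamma_K$. All turns of $\gamma_K$ are to side $\sigma$, and exactly two reverse the $x$-direction. By \eqref{eq:rot} we have $\rot(\gamma_K)=\sigma$, so $K$ is convex. Conversely, every convex $K$ from $i$ to $j$ gives such a path. The weight of the path plus $\sigma\alpha(j,i)$ is the term for $K$ in \eqref{eq:F}.\qed
\end{proof}

\subsection{Min-Area Homotopy of Polygons in Subcubic Time}

The graph has $\Theta(N^2)$ nodes, so we can afford only some of its distances. We choose them using the planarity of the arrangement, as in nested dissection~\cite{lrt} and in the dense distance graphs of Fakcharoenphol and Rao~\cite{fr}. The extra difficulty here is that the arc weights depend on the distances being computed.

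A \emph{region} of a graph is a set of edges together with their endpoints. A vertex of a region $R$ is in its \emph{boundary} $\partial R$ if it is incident to an edge outside $R$.

\begin{theorem}[Recursive Divisions \cite{kms}]\label{thm:kms}
Given a planar graph with $V$ vertices, one can compute in $O(V\log V)$ time, for all powers of two $r\le V$, a partition $\mathcal R_r$ of its edges into $O(V/r)$ regions, each with $O(r)$ vertices and $O(\sqrt r)$ boundary vertices, such that $\mathcal R_{r/2}$ refines $\mathcal R_r$.
\end{theorem}

The result in~\cite{kms} is stated for triangulations. The form above follows by triangulating and then deleting the added edges.

\begin{theorem}[Subcubic Homotopy of Polygons]\label{thm:polygon}
For an $N$-gon $\gamma$ in general position, $\Area_H(\gamma)$ and a null-homotopy of that area can be computed in $O(N^{4\mu/(1+\mu)})$ time. In particular, $O(N^{2.999})$ time suffices.
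\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:kms} to the graph formed by the vertices and bounded edges of the arrangement. It has $V=\binom N2$ vertices and maximum degree four. Fix a power of two $t\le V$. We say that a node belongs to a region, or to its boundary, if its vertex does. Let $X$ be the set of nodes on boundaries of regions of $\mathcal R_t$, so that $|X|=O(V/\sqrt t)$.

\smallskip\noindent\emph{Stored distances.}
For a node $p\notin X$, let $r$ be least such that $p$ is on no boundary in $\mathcal R_r$, and let $R(p)$ be the region of $\mathcal R_r$ containing $p$. For $p\in X$, let $r=t$, and let $R(p)$ be the union of the at most four regions of $\mathcal R_t$ containing $p$. We call $r$ the \emph{scale} of $p$. In both cases $R(p)$ has $O(r)$ nodes, $\partial R(p)$ has $O(\sqrt r)$ nodes, and $p\notin\partial R(p)$. We store $d(p,q)$ whenever $q\in R(p)$ or $p,q\in X$.

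We claim that $d(s,q)$ is stored whenever $s,q\in\partial R(p)$. If $p\in X$, then $s,q\in X$. If $p\notin X$, then $R(s)$ is a union of regions from a division at least as coarse as that of $R(p)$, and it contains every edge at $s$. So $R(s)\supseteq R(p)$, and $q\in R(s)$.

\smallskip\noindent\emph{Recurrences.}
Suppose $q\in R(p)$ and $q\ne p$. On a shortest path from $p$ to $q$, let $s$ be the last node before $q$ that lies in $R(p)$. Either the path continues by an arc from $s$ to $q$, or it leaves $R(p)$ at $s$ and returns at $q$. In the latter case $s,q\in\partial R(p)$, and so $s\ne p$. Thus $d(p,q)$ is the least of the following values:
\begin{itemize}
\item[(a)] $d(p,s)$ plus the weight of an arc from $s$ to $q$, for $s\in R(p)$ with $s\ge p$;
\item[(b)] if $q\in\partial R(p)$, the sums $d(p,s)+d(s,q)$ for $s\in\partial R(p)$ with $p<s<q$.
\end{itemize}
For $p$ of scale $r$, there are $O(r)$ such terms over all $q$.

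Suppose instead that $p,q\in X$ and $q\notin R(p)$, with $p$ on $\ell_i$ and $q$ on $\ell_j$, where $i<j$. Every path from $p$ to $q$ has an intermediate node $s\in\partial R(p)\subseteq X$. If $s$ lies on $\ell_i$, the path passes through the first node $p^+\in X$ that follows $p$ along straight arcs. If $s$ lies on $\ell_j$, the path passes through the last node $q^-\in X$ that precedes $q$ along straight arcs. Thus $d(p,q)$ is the least of the following values:
\begin{itemize}
\item[(c)] $d(p^+,q)$ and $d(p,q^-)$, when these nodes exist;
\item[(d)] the sums $d(p,s)+d(s,q)$ for $s\in X$ on the lines $\ell_{i+1},\dots,\ell_{j-1}$.
\end{itemize}

\smallskip\noindent\emph{Order of evaluation.}
Apply Lemma~\ref{lem:valiant} to the table of distances on $X$. The group $G_i$ consists of the nodes of $X$ on $\ell_i$ and one dummy index with infinite entries. The lemma supplies the minimum in (d).

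The call $\textsc{Fill}(i,j)$ computes $F(i,j)$ and \emph{all} stored distances from nodes on $\ell_i$ to nodes on $\ell_j$. It handles the pairs $(p,q)$ by decreasing $p$, and for each $p$ by increasing $q$. Every distance used in (a)--(d) then concerns a single line, or comes from an earlier call, or was found earlier in this call. Every arc weight used is known too, except for the turn arcs at $z_{ij}$, which involve $F(i,j)$. We therefore make two passes. The first omits the turn arcs at $z_{ij}$. This omission affects only distances from $\ell_i$ to $\ell_j$ among those we use, so the pass computes correct distances in the graph without these arcs. By Lemma~\ref{lem:paths} it determines $F(i,j)$; the distances of closing pairs are stored because both nodes lie at the same vertex. The second pass includes the arcs and computes the true distances.

\smallskip\noindent\emph{Running time.}
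A node outside $X$ of scale $r>1$ lies on a boundary in $\mathcal R_{r/2}$. So for each $r$ there are $O(V/\sqrt r)$ nodes of scale $r$, and (a) and (b) take $\sum_{r\le t}O(V\sqrt r)=O(V\sqrt t)$ time, where $r$ runs over powers of two. The terms (c) and (d) take $O((|X|+N)^\mu)$ time. Radix sort puts the stored pairs in the required order within these bounds. Choose $t=\Theta(N^{2-2\delta})$ with $\delta=(3-\mu)/(1+\mu)$. The total is
\[
O\bigl(N^{3-\delta}+N^{(1+\delta)\mu}\bigr)=O\bigl(N^{4\mu/(1+\mu)}\bigr).
\]

To recover an optimal dissection, record the minimizers in (a)--(c), and scan $X$ whenever a minimizer in (d) is needed. The dissection has at most $N-2$ parts, with $O(N)$ corners in total. The path of each part has $O(N)$ nodes, since a convex polygon crosses each line at most twice. A step of type (d) splits a path at one of its intermediate lines, which then becomes an end line of both halves. So there are $O(N)$ such steps, and recovery takes $O(N^2+N|X|)$ time. The proof of Theorem~\ref{thm:dissect} turns the dissection into a homotopy.\qed
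\end{proof}

\section{From Words Back to Polygons}\label{sec:hard}

Words have played no role in our algorithms, but they limit how far Theorem~\ref{thm:polygon} can be improved. In this section we encode weighted cliques in a word and then draw the word as a polygon. The encoding follows the three-list scheme that Abboud, Backurs, and Vassilevska Williams~\cite{abv} used to reduce unweighted cliques to RNA folding. Bringmann et al.~\cite{bgmw} used weighted cliques in a similar way for tree edit distance.

\subsection{Foldings and Cliques}

Consider a word $w$ over letters with positive weights and their inverses. We mark inverses by a bar. A \emph{folding} is a set of disjoint pairs of positions, each holding a letter and its inverse, such that no two pairs interleave. Its \emph{value} is the sum over its pairs of the weight of the letter. The \emph{cancellation norm} $\|w\|$ is the total weight of $w$ minus twice the largest value of a folding. We need the following case of Nie's theorem.

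\begin{theorem}[Area Equals Norm {\cite[Section 4]{nie}}]\label{thm:nie}
Assign to the letters triangles that are disjoint except for one common corner, with areas equal to the weights. Let $\gamma_w$ be the closed curve that spells $w$ by going around a triangle counterclockwise for its letter and clockwise for the inverse. Then $\Area_H(\gamma_w)=\|w\|$.
\end{theorem}

Fix $k\ge1$. Let $G$ be a simple graph on $h$ vertices with edge weights $\wt(uv)\in\{1,\dots,W\}$. The weight of a clique is the sum of the weights of its edges.

\begin{lemma}[Clique to Word]\label{lem:word}
In $O(h^{k+1})$ time one can construct a word $w$ of length $O(h^{k+1})$, with integer weights bounded by $Wh^{O(k)}$, such that $\|w\|$ determines whether $G$ has a $3k$-clique and, if so, the maximum weight of one.
\end{lemma}

\begin{proof}
Let $K_1,\dots,K_T$ be the $k$-cliques of $G$; we may assume $T\ge1$. Put $B=9k^2W$. For each $i\in\mathbb Z/3$, introduce the following \emph{light} letters: a letter $e^i_{uv}$ of weight $B+\wt(uv)$ for each ordered pair of adjacent vertices, and a letter $f^i_t$ of weight $B+\wt(K_t)$ for each $t$. Introduce also two \emph{heavy} letters $a_i,b_i$ of weight $H$, where $H$ is one more than the total weight of all light occurrences in the word below.

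Let $U^i_t$ list the letters $e^i_{uv}$ with $u\in K_t$, and let $V^i_t$ list those with $v\in K_t$, both in lexicographic order of $(u,v)$. Define
\[
C^i_t=\overline{V^{i-1}_t}\;U^i_t\,f^i_t,\qquad
w_i=a_i^T\,\Bigl(\prod_{t=1}^T\bar a_i\,C^i_t\,b_i\Bigr)\,\bar b_i^{\,T}\,\prod_{t=1}^T\bar f^i_t,\qquad
w=w_0w_1w_2,
\]
where the inverse of a word also reverses its order. Each $C^i_t$ has length $O(h)$.

Consider the heavy pairs of a folding inside $w_i$. If only one of the two heavy letters is ever paired, there are at most $T$ of them. Otherwise, let $s$ be the last block whose $\bar a_i$ is paired, and let $t$ be the first block whose $b_i$ is paired. These two pairs do not interleave, so $s\le t$. The number of heavy pairs is then at most $s+(T-t+1)\le T+1$, with equality only if $s=t$. For every $t$, equality is attained by pairing the $\bar a_i$ of blocks $1,\dots,t$ and the $b_i$ of blocks $t,\dots,T$.

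By the choice of $H$, an optimal folding has $T+1$ heavy pairs in each $w_i$, and so selects indices $t_0,t_1,t_2$. Each $C^i_t$ with $t\ne t_i$ is enclosed by a heavy pair. The blocks of $w_i$ contain no light letter together with its inverse, so the enclosed light letters stay unpaired. The light letters that can still be paired are $f^i_{t_i}$, and $e^i_{uv}$ with $u\in K_{t_i}$ and $v\in K_{t_{i+1}}$. Each is available once with each sign.

All of these can be paired at once. Read $w$ cyclically. The pairs from $U^i_{t_i}$ to $\overline{V^i_{t_{i+1}}}$ are nested, and the three such families occupy disjoint arcs. Each family encloses the pair of $f^i_{t_i}$ and the heavy pairs of $b_i$ and $a_{i+1}$. These enclosed pairs do not interleave with one another either.

The largest value of a folding is therefore $3(T+1)H+3B$ plus the maximum over $t_0,t_1,t_2$ of
\[
\sum_{i}\Bigl(\wt(K_{t_i})+\sum_{\substack{u\in K_{t_i},\ v\in K_{t_{i+1}}\\ uv\in E(G)}}\bigl(B+\wt(uv)\bigr)\Bigr).
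\]
The weights $\wt$ contribute less than $B$ to this sum. The term $B$ occurs at most $3k^2$ times, with equality exactly when the three cliques are disjoint and form a $3k$-clique. So the maximum is at least $3k^2B$ exactly when a $3k$-clique exists. In that case the excess is the maximum weight of one.\qed
\end{proof}

\subsection{Hardness of Minimum Homotopy Area}

\begin{theorem}[Clique to Polygon]\label{thm:hard}
Suppose that, for some $c\ge1$, the minimum homotopy area of $N$-gons in general position can be computed in $O(N^c)$ time. Then for every fixed $k$, the maximum weight of a $3k$-clique in an $h$-vertex graph can be computed in $O(h^{c(k+1)})$ time, with error probability $O(1/h)$.
\end{theorem}

\begin{proof}
Take the word $w$ of Lemma~\ref{lem:word}. On the line $y=2$, place one interval for each letter, with integer endpoints, unit gaps, and length equal to the weight of the letter. Joining these intervals to the origin gives triangles as in Theorem~\ref{thm:nie}. The polygon $\gamma_w$ has $N=O(h^{k+1})$ edges and coordinates bounded by some $C=Wh^{O(k)}$. Its minimum homotopy area is the integer $\|w\|$.

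It remains to reach general position. If every vertex moves by at most $\eta\le1$, the straight-line homotopy between the old and new polygons has area $O(NC\eta)$. Choose $\eta=\Theta(1/(NC))$ so that this is less than $1/2$. Rounding the new minimum homotopy area then recovers $\|w\|$. Draw each coordinate of each displacement independently from $hN^3$ equally spaced values in $[0,\eta/2]$. General position fails only if one of $O(N^3)$ nonzero polynomials of bounded degree in the coordinates vanishes. By the Schwartz--Zippel lemma, this has probability $O(1/h)$.\qed
\end{proof}

The standard algorithm for maximum-weight $3k$-clique looks for a heaviest triangle among the $k$-cliques~\cite{np}. It uses one min-plus product and takes $O(h^{\mu k})$ time. By Theorem~\ref{thm:hard}, any exponent $c<\mu$ for polygons would beat it for all large $k$. Similarly, under the conjecture that no combinatorial algorithm detects $k$-cliques in $O(h^{(1-\varepsilon)k})$ time (see~\cite{abv}), the $O(N^3)$ version of Theorem~\ref{thm:polygon} has the best possible exponent among combinatorial algorithms.

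\end{document}
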